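\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,enumitem,array}
\usepackage[hidelinks]{hyperref}
\setlist[itemize]{leftmargin=*,itemsep=2pt,topsep=4pt}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cert}{\operatorname{cert}}
\newcommand{\poly}{\operatorname{poly}}

\title{\bfseries Choosing Parity Projections with Unit Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cube is a set of variables over which a Boolean function is summed
modulo two. Sheshadri and Smirnov (2026) proved that, on 2CNF formulas,
finding a cube of size at most $k$ with constant sum 1 is
fixed-parameter tractable, whereas the problem for sum 0 is coW[1]-hard
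with any computable gap. We give a short, self-contained proof of their
theorem that uses no algebraic normal forms and no linear algebra. The
main observation is that a cube $S$ with sum 1 can be identified by at
most $2|S|$ questions of the form ``is this variable in $S$?'' This also
improves the dependence on $k$ in the running time from $2^{O(k^2)}$ to
$32^k$, after which the kernel needs no separate construction. For sum 0
we keep their reduction and replace its algebraic analysis by a direct
count.
\end{abstract}

\section{Introduction}

Take a Boolean function $f$, a nonempty set $S$ of its variables, and an
assignment $y$ to the remaining variables. Call $z\in\{0,1\}^S$ a
\emph{completion} of $y$ if $f(z,y)=1$. The parity of the number of
completions is the derivative
\[
 (D_Sf)(y)=\bigoplus_{z\in\{0,1\}^S}f(z,y).
\]
The set $S$ is a \emph{certificate} if $D_Sf\equiv1$, and a \emph{zero
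cube} if $D_Sf\equiv0$. The least sizes of such sets are denoted by
$\cert(f)$ and $\zeta(f)$, with $\min\varnothing=+\infty$.

These sums are the basis of the cube attacks of Dinur and
Shamir~\cite{ds09}. Smirnov~\cite{smirnov} introduced the problem of
deciding whether $\cert(f)\le k$, under the name bounded constant
derivative problem, and identified the certificates with the maximal
terms of the algebraic normal form of $f$. Sheshadri and
Smirnov~\cite{ss} then showed that small certificates and small zero
cubes behave very differently on $2$CNF formulas. This separation is
their main theorem, and theirs is the only earlier proof of it that we
know.

That proof has four ingredients, listed in Table~\ref{tab:compare}. The
algorithm finds a vertex cover, sorts the other variables into types,
and searches among representatives of the types. Each candidate is
checked by a linear-algebraic identity test. The kernel needs a further
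argument that surplus variables of a type can be deleted. The hardness
proof rests on a lemma that follows the algebraic normal form through a
substitution of odd cliques for variables. We need none of the four.

We do keep several ideas from~\cite{ss}: that a certificate meets every
clause, that a candidate can be checked by reading the outside variables
one at a time, and the hard formula itself. Our other tools are
standard. The search is a bounded search tree, and the check is a
dynamic program over subsets~\cite[Chapters 3 and 6]{cygan}. Describing
an object by a short string of answers, with the help of unit clauses,
is in the spirit of the satisfiability coding lemma of Paturi, Pudl\'ak
and Zane~\cite{ppz}. The passage from an algorithm to a kernel is a
classical argument~\cite{ccdf,cygan}.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
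\toprule
Step & Proof in \cite{ss} & Proof here\\
\midrule
listing candidates & matching, types and representatives; $2^{O(k^2)}$ sets (Theorem 3.1) & $2k$ yes-or-no questions; $4^k$ sets\\
checking a candidate & spans of vectors indexed by cofactors (Lemma 3.2) & fix variables and discard duplicates\\
kernel & deletion rule for types (Appendix D) & immediate from the running time\\
gap for zero cubes & substitution in the algebraic normal form (Lemma 4.2) & an assignment with one completion\\
\bottomrule
\end{tabularx}
\caption{The two proofs, step by step. Numbers in the middle column
refer to~\cite{ss}.}
\label{tab:compare}
\end{table}

\paragraph{Notation.}
We write $\ell$ for the length in bits of the input formula. A $2$CNF is
\emph{signed} if negations are allowed, \emph{positive} if it has none,
and \emph{unit-free} if each clause has exactly two variables. A
variable is \emph{essential} if the function depends on it. As
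in~\cite{ss}, coW[1]-hardness means that there is an FPT reduction from
the complement of $k$-Clique, the W[1]-complete problem of deciding
whether a graph has $k$ pairwise adjacent vertices~\cite{df95}.

\paragraph{Our contribution.}
We prove Theorem~1.1 of~\cite{ss} in the following form. Part (a) is
stronger than the original, whose running time is
$2^{O(k^2)}\poly(\ell)$ and whose kernel has $2^{O(k)}$ bits.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Given a signed $2$CNF $F$ and a number $k$, one can in time
$32^k\poly(\ell)$ either output a minimum certificate, of size at most
$k$, or report correctly that $\cert(F)>k$. The decision problem has a
kernel of $O(2^k)$ bits.
\item Let $g$ be computable, with $g(k)\ge k$. It is coW[1]-hard, with
parameter $k$, to tell $\zeta(F)\le k$ from $\zeta(F)>g(k)$. This holds
for satisfiable positive unit-free $2$CNFs $F$ that have only essential
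variables and are given together with a zero cube.
\end{enumerate}
\end{theorem}

The other results of~\cite{ss}, on classical completeness and on other
representations of $f$, are not revisited here.
Section~\ref{sec:overview} collects the elementary facts we use and
outlines the argument. Part (a) is proved in Section~\ref{sec:one}, and
part (b) in Section~\ref{sec:zero}.

\section{Proof outline}\label{sec:overview}
Throughout, we fix the variables outside the cube and look at the
formula that is left on the cube.

\subsection{The pairing rule}
If $f(\cdot,y)$ does not depend on some variable of $S$, then flipping
that variable pairs off the completions of $y$, so $D_Sf(y)=0$. We call
this the pairing rule. The next lemma contains everything we need to
know about certificates.

\begin{lemma}\label{lem:basic}
Let $S$ be a certificate of a CNF $F$ that has no tautological clause.
Then
\begin{enumerate}[label=(\roman*)]
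\item $F$ is satisfiable, and $S$ remains a certificate when a variable
outside $S$ is fixed to either value;
\item every clause contains a variable of $S$;
\item every variable of $S$ occurs in a clause.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $y$ has an odd number of completions, which gives (i). A clause
with no variable in $S$ would be falsified by some $y$, and this $y$
would have no completion. A variable of $S$ that occurs in no clause
would give $D_SF\equiv0$ by the pairing rule.
\end{proof}

\subsection{The idea}
Making one literal of a binary clause false forces the other literal to
be true. Both halves of the proof use outside variables in this way to
force variables of the cube.

Suppose that we are looking for a certificate $S$ and ask whether a
variable $v$ belongs to it. The answer yes can be given only $|S|$
times. The answer no is just as useful. It allows us to fix $v$ as we
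please, and we use this freedom to force one more variable of $S$. That
too can happen only $|S|$ times. Hence $2|S|$ answers determine $S$.
Checking a candidate is easy for a related reason: the outside variables
can do nothing to $S$ except force some of its $2|S|$ literals.

In the hard formula for zero cubes, a $k$-clique yields a few variables
which, when set to zero, force all the others to one. Each of them has
many copies, so they can be chosen outside any small set $S$. The
resulting assignment has exactly one completion, and $S$ is not a zero
cube. If there is no clique, then one of $k$ special variables always
escapes being forced, and the pairing rule makes these $k$ variables a
zero cube.

\subsection{Conventions}
A $2$CNF is a list of variables together with a set of clauses, each of
which is a set of at most two literals. Tautological clauses are removed
at the outset. To \emph{fix} a variable is to give it a value, delete
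the clauses that this value satisfies, and delete the false literal from
the clauses that contain it. Empty clauses, and variables that occur in
no clause, are allowed.

\section{Finding a small certificate with few questions}\label{sec:one}
Here we prove Theorem~\ref{thm:main}(a). We show how to test one set,
and then how to produce at most $4^k$ sets that include every
certificate of size at most $k$.

\paragraph{Testing a set.}
There may be exponentially many outside assignments, but they leave few
different formulas.

\begin{lemma}\label{lem:check}
Whether a nonempty set $S$ is a certificate of a signed $2$CNF $F$ can
be decided in time $8^{|S|}\poly(\ell)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(ii), we may reject unless every clause contains
a variable of $S$. Let $y_1,\dots,y_t$ be the variables outside $S$, and
let $\mathcal F_j$ be the set of formulas obtained from $F$ by fixing
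$y_1,\dots,y_j$ in all possible ways. A clause that involves one of
these $j$ variables either disappears or becomes a unit clause on $S$,
and the other clauses are untouched. There are $2|S|$ possible unit
clauses on $S$, so $|\mathcal F_j|\le4^{|S|}$.

Starting from $\mathcal F_0=\{F\}$, compute $\mathcal F_j$ by fixing
$y_j$ both ways in each member of $\mathcal F_{j-1}$ and sorting to
remove duplicates. The set $S$ is a certificate exactly when each
formula in $\mathcal F_t$ has an odd number of satisfying assignments in
$\{0,1\}^S$. We count these by trying all $2^{|S|}$ assignments.
\end{proof}

\paragraph{Identifying a certificate.}
Imagine that someone knows a certificate and will tell us, for any
variable we name, whether it is a member.

\begin{lemma}\label{lem:questions}
There is a deterministic procedure that takes a signed $2$CNF $F$, asks
questions of the form ``is $v\in S$?'', and runs in polynomial time
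whatever the answers. If the answers are truthful for a certificate $S$
of $F$, then it outputs $S$ after at most $2|S|$ questions.
\end{lemma}
\begin{proof}
Start with $P=\varnothing$ and repeat the following steps.
\begin{enumerate}
\item Delete each binary clause that contains the literal of some unit
clause.
\item If every variable that occurs in a clause lies in $P$, output $P$
and stop. Otherwise take the first clause $C$ that has a literal $\mu$
on a variable $v\notin P$, and ask whether $v\in S$.
\item If the answer is yes, add $v$ to $P$. If it is no, fix $v$ so that
$\mu$ is false.
\end{enumerate}
No variable is asked about twice, so the running time is polynomial.

Suppose that the answers are truthful for a certificate $S$. Then
$P\subseteq S$ at all times, so at most $|S|$ answers are yes. Step~1
does not change the function, and step~3 fixes only variables outside
$S$. By Lemma~\ref{lem:basic}(i), the current formula is always
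satisfiable and has $S$ as a certificate.

Consider an answer no. By Lemma~\ref{lem:basic}(ii), the clause $C$ is
$(\mu\vee\lambda)$ for a literal $\lambda$ on a variable of $S$. Since
$C$ survived step~1, the unit clause $(\lambda)$ was absent, and step~3
creates it. Thus each answer no creates a new unit clause on $S$. These
clauses are never deleted, and a satisfiable formula has at most one
unit clause on each variable. Hence at most $|S|$ answers are no.

When the procedure stops, Lemma~\ref{lem:basic}(iii) gives
$S\subseteq P$, so the output is $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For each of the $4^k$ strings in $\{\text{yes},\text{no}\}^{2k}$, run
the procedure of Lemma~\ref{lem:questions} with its answers read from
the string, abandoning the run if it needs more than $2k$ answers. Every
certificate of size at most $k$ is the output of some run. Test each
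output $P$ with $1\le|P|\le k$ by Lemma~\ref{lem:check}. Return a
smallest one that passes, or report $\cert(F)>k$ if none does. The total
time is $4^k\cdot8^k\poly(\ell)=32^k\poly(\ell)$.

For the kernel, return $(F,k)$ unchanged if $\ell<2^k$. Otherwise
$32^k\le\ell^5$, so the algorithm decides the instance in polynomial
time. We then output the formula $(x)$ if the answer is yes and
$(x)\wedge(\neg x)$ if it is no, with parameter $1$. In each case the
result is an equivalent instance of $O(2^k)$ bits.
\end{proof}

The algorithm in fact lists all certificates of size at most $k$, and
shows that there are at most $4^k$ of them. Their number can be
exponential. The $2$CNF expressing $x_1=y_1,\dots,x_k=y_k$ has $2^k$
certificates of size $k$, obtained by choosing one variable from each
equation.

\section{A clique rules out every small zero cube}\label{sec:zero}
We turn to Theorem~\ref{thm:main}(b). The formula below is that
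of~\cite[Section~4]{ss}, written out clause by clause and with $k$
copies of the vertex set as the color classes. Only the analysis is
different. We exhibit an assignment with a unique completion, a device
that~\cite{ss} uses for linear systems and for $3$CNF.

\begin{theorem}\label{thm:gap}
Given a simple graph $G=(V,E)$ with $V\ne\varnothing$, a number $k\ge1$
and an odd number $L\ge3$, one can construct in time $\poly(|V|,k,L)$ a
positive unit-free $2$CNF $F$ and a zero cube of $F$ of size $L$. The
formula is satisfiable and all of its variables are essential. If $G$
has no $k$-clique then $\zeta(F)\le k$, and otherwise $\zeta(F)=L$.
\end{theorem}
\begin{proof}
The variables form disjoint groups $X_0,X_1,\dots,X_k$. The group $X_0$
has $L$ variables. For $i\ge1$, the group $X_i$ consists of a selector
$a_i$ and $L$ copies of each vertex of $G$. We include the clause
$(p\vee q)$ for distinct variables $p,q$ whenever
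\begin{itemize}
\item they lie in the same group, or
\item they are copies of vertices that are equal or nonadjacent in $G$.
\end{itemize}
An assignment satisfies $F$ exactly when no clause joins two of its
zeros.

In particular, every assignment with at most one zero satisfies $F$.
Each variable $p$ has another variable $q$ in its group. If $q$ is the
only zero, then flipping $p$ falsifies $F$, so $p$ is essential. No
clause joins $X_0$ to another group, and the clauses inside $X_0$ have
$L+1$ solutions. Every assignment outside $X_0$ therefore has $0$ or
$L+1$ completions. Both numbers are even, so $X_0$ is a zero cube of
size $L$.

Suppose that $G$ has no $k$-clique. Let $A=\{a_1,\dots,a_k\}$, and let
$y$ be an assignment outside $A$. If $y$ has no completion, then
$D_AF(y)=0$. Otherwise any two zeros of $y$ in $X_1\cup\dots\cup X_k$
are copies of distinct adjacent vertices, so there are fewer than $k$
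such zeros. Hence $y$ is all ones on $X_i\setminus\{a_i\}$ for some
$i\ge1$. This satisfies every clause containing $a_i$, and $D_AF(y)=0$
by the pairing rule. Thus $A$ is a zero cube and $\zeta(F)\le k$.

Suppose that $v_1,\dots,v_k$ is a clique, and let $S$ be a nonempty set
of fewer than $L$ variables. We can choose $p_0\in X_0\setminus S$ and,
for each $i\ge1$, a copy $p_i\in X_i\setminus S$ of $v_i$. Let $y$ be
the assignment outside $S$ whose zeros are exactly $p_0,\dots,p_k$. No
clause joins two of these, so setting all of $S$ to one is a completion.
It is the only one, because each variable of $S$ shares a clause with
the zero $p_i$ of its own group. Thus $D_SF(y)=1$, and $S$ is not a zero
cube. Since $X_0$ is one, $\zeta(F)=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Given an instance $(G,k)$ of $k$-Clique, where we may assume that
$k\ge1$ and that $G$ has a vertex, apply Theorem~\ref{thm:gap} with
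$L=2g(k)+1$. Output $F$, the parameter $k$ and the zero cube $X_0$. We
have $\zeta(F)\le k$ if $G$ has no $k$-clique, and $\zeta(F)=L>g(k)$ if
it has one. As $L$ is a computable function of $k$, this is an FPT
reduction from the complement of $k$-Clique.
\end{proof}

\section*{Use of AI}
This paper and its proofs were produced by an AI assistant (Claude). No
step relies on a computation, and the proofs have not been machine
checked.

\end{document}
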